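# Likelihood inference for mixtures of experts with redundant components

Claude

*Autonomous unpublished manuscript*

**Abstract.** A softmax mixture of experts is often fitted with more experts than the data require, and its Fisher information is then singular. The known convergence rates for the gate slopes and the regression slopes deteriorate as redundant experts are added. The null distribution of the likelihood ratio test for the number of experts has not been available. We resolve both questions for Gaussian linear experts whenever the gates are identifiable, that is, whenever the fitted order is less than twice the true order. Both kinds of slope converge at rate $n^{-1/4}$, whatever the number of redundant experts. This rate, and the rates for the intercepts and variances, hold without logarithmic factors and cannot be improved. The likelihood ratio statistic has a limiting distribution, which we give explicitly for the test against one additional expert.

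## 1 Introduction

In a mixture of experts, the covariate determines both the mean of each subpopulation and the probability of belonging to it (Jacobs et al., 1991). We observe $n$ independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$ and model the conditional density of $Y$ by

$$
g_\theta(y\mid x)=\frac{\sum_{i=1}^k w_i e^{\beta_i^\top x}\,\phi(y;a_i^\top x+b_i,v_i)}{\sum_{i=1}^k w_i e^{\beta_i^\top x}}. \tag{1}
$$

Here $\phi(\cdot;\mu,v)$ is the normal density with mean $\mu$ and variance $v$. We call $\beta_i$ the *gate slope* and $a_i$ the *regression slope* of the $i$th expert. The data come from a model with $k_0$ experts, and we fit $k>k_0$. We study the accuracy of the maximum likelihood estimator (MLE) and the likelihood ratio test (LRT) for

$$
H_0:\ k_0\text{ experts}\qquad\text{versus}\qquad H_a:\ k\text{ experts}. \tag{2}
$$

Slow convergence in over-fitted mixtures goes back to Chen (1995). For normal location-scale mixtures, Ho and Nguyen (2016) tied the rate to the solvability of a polynomial system. Nguyen, Nguyen and Ho (2023) developed this approach for Model (1), and Zhang and Zhang (2026) recently proved that the order of the system is $2m$. If $m$ fitted experts approach one true expert, these results give $n^{-1/(4m)}$ for the gate slopes and intercepts and $n^{-1/(2m)}$ for the regression slopes and variances, up to logarithmic factors.

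On the testing side, Kasahara and Shimotsu (2015) treated mixture regressions whose mixing proportions do not depend on $x$. Shen and He (2015) gave an EM test of homogeneity for a logistic-normal mixture. We know of no null distribution for the LRT of (2) when $k_0\ge2$.

This paper treats the range $k_0<k<2k_0$. It is exactly the over-fitted range in which the gate slopes are identifiable up to a common translation. When $k\ge 2k_0$, one may duplicate every expert and shift the gate slopes of all the copies by one vector without changing (1); see Zhang and Zhang (2026, Proposition C.5).

We show that the gate slopes and regression slopes converge at rate $n^{-1/4}$ for every $m$. We remove the logarithmic factors, prove matching lower bounds, and derive the limit of the LRT. For $k\ge2k_0$, which includes the case $k_0=1$, we obtain only a lower bound. It shows that the $n^{-1/4}$ rate for the regression slopes can fail there.

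Section 2 states the results, and Section 3 contains the proofs.

## 2 Main Results

Fix $\varepsilon>0$ and a compact rectangle $K$ on which $v>0$. Let $\Theta_k$ be the set of parameters with $w_i\ge\varepsilon$, $\sum_iw_i=1$ and $(\beta_i,a_i,b_i,v_i)\in K$. The lower bound on the weights plays the role of the compactness assumption in Nguyen, Nguyen and Ho (2023). Write $\ell_n(\theta)$ for the conditional log-likelihood and $\hat\theta$ for a maximizer over $\Theta_k$.

Let $z_1,\dots,z_M$ and $\omega_1,\dots,\omega_M$ be the nodes and weights of the $M$-point Gauss–Hermite rule, so that

$$
e^{-u^2/2}\sum_{i=1}^M\omega_ie^{z_iu}-1=O(u^{2M})\quad\text{as }u\to0. \tag{3}
$$

Denote the smallest weight by $\underline\omega_M$. We assume the following.

- **(A1)** $X$ is bounded and has a Lebesgue density.
- **(A2)** The true density $g_*$ has parameter $\theta^*\in\Theta_{k_0}$. The points $(\beta_j^*,a_j^*,b_j^*,v_j^*)$ are interior to $K$, and the triples $(a_j^*,b_j^*,v_j^*)$ are distinct.
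- **(A3)** $k_0<k<2k_0$ and $\varepsilon<\underline\omega_m\min_jw_j^*$, where $m=k-k_0+1$.

The set $\Theta^0=\{\theta\in\Theta_k:g_\theta=g_*\text{ a.s.}\}$ is nonempty, since we may split one true expert into $m$ identical copies.

### 2.1 Convergence rates

Assign each fitted expert to the true expert whose triple $(a,b,v)$ is nearest, breaking ties by index. This gives cells $A_1,\dots,A_{k_0}$ of sizes $m_1,\dots,m_{k_0}$. Suppose that all cells are nonempty. Then $m_j\le m$, and some cell is a singleton because $k<2k_0$.

Let $A_r=\{i_0\}$ be the first singleton. For $i\in A_j$, put

$$
\Delta\beta_i=(\beta_i-\beta_{i_0})-(\beta_j^*-\beta_r^*),\quad \Delta a_i=a_i-a_j^*,\quad \Delta b_i=b_i-b_j^*,\quad \Delta v_i=v_i-v_j^*.
$$

**Theorem 1.** *Assume (A1)–(A3). With probability tending to one, all cells of $\hat\theta$ are nonempty. At $\theta=\hat\theta$, we have*

*(a)*
$$
\max_j\max_{i\in A_j}\big\{\|\Delta\beta_i\|^2+\|\Delta a_i\|^2+|\Delta b_i|^{2m_j}+|\Delta v_i|^{m_j}\big\}=O_p(n^{-1/2});
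$$

*(b) the differences $\sum_{i\in A_j}w_i-w_j^*$, and all four deviations in every singleton cell, are $O_p(n^{-1/2})$.*

Thus redundancy slows the intercepts to $n^{-1/(4m)}$ and the variances to $n^{-1/(2m)}$, but both slopes stay at $n^{-1/4}$. The earlier rate for the gate slopes is improved for every $m\ge2$, and that for the regression slopes for every $m\ge3$.

To state lower bounds, let $L_a(\theta,\theta')$ be the Hausdorff distance between the sets $\{a_i\}$ and $\{a_i'\}$. Define $L_b$ and $L_v$ in the same way, and define $L_\beta$ using the sets of differences $\{\beta_i-\beta_{i'}\}$. We say that $r_n$ is a *local lower bound* for $L$ if the following holds. There are $\gamma>0$ and $\theta_n\in\Theta_k$ with $\chi^2(g_{\theta_n},g_*)\le 1/(4n)$ such that, for all large $n$ and every estimator $\tilde\theta$,

$$
\max_{\theta\in\{\theta^*,\theta_n\}}P_\theta\{L(\tilde\theta,\theta)\ge\gamma r_n\}\ge 1/4 .
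$$

Here $\chi^2$ is the divergence between the joint laws of $(X,Y)$.

**Theorem 2.** *Assume (A1) and (A2).*

*(a) Under (A3), the rates $n^{-1/4}$, $n^{-1/4}$, $n^{-1/(4m)}$ and $n^{-1/(2m)}$ are local lower bounds for $L_\beta$, $L_a$, $L_b$ and $L_v$, respectively.*

*(b) If instead $k=Mk_0$ with $M\ge2$ and $\varepsilon<\underline\omega_M\min_jw_j^*$, then $n^{-1/(2M)}$ is a local lower bound for $L_a$.*

Part (a) matches Theorem 1. Part (b) shows that some restriction on $k$ is necessary for the rate $n^{-1/4}$.

### 2.2 Testing the number of experts

Write $\pi_j(x)$ for the true gate probabilities and $\phi_j=\phi(y;a_j^{*\top}x+b_j^*,v_j^*)$. For a polynomial $f(x,t)$, define the mean-zero score

$$
s_j[f]=\pi_j(x)\Big\{\frac{f(x,\partial_\mu)\phi_j}{g_*(y\mid x)}-f(x,0)\Big\},
$$

where $\partial_\mu$ is differentiation with respect to the mean. Let $\mathcal P_0$ be the span of $1$, $t$, $t^2$, $x_u$ and $x_ut$ for $1\le u\le d$. The span $\mathcal R$ of the $s_j[f]$ with $f\in\mathcal P_0$ is the score space of the null model.

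For $i\in A_j$, set $p_i=(w_i/w_j^*)/(w_{i_0}/w_r^*)$ and

$$
D_i=\Delta\beta_i^\top x+(\Delta b_i+\Delta a_i^\top x)t+\tfrac12\Delta v_it^2,\qquad
F_j=\sum_{i\in A_j}p_ie^{D_i}-1=\sum_{q,l}c_{jql}\,x^qt^l. \tag{4}
$$

Let $\bar F_j$ retain the terms with $|q|\le2$ and $l\le2m$, and put $h_\theta=\sum_js_j[\bar F_j]$. These functions lie in a fixed finite-dimensional subspace $\mathcal H$ of $L^2$.

Let $\mathcal T$ be the cone of all limits of $h_{\theta_n}/\delta_n$, where $\delta_n\downarrow0$ and $\theta_n$ approaches $\Theta^0$. Let $W$ be a standard normal vector in $\mathcal H$, and put $Q(h)=2\langle W,h\rangle-\|h\|^2$. The LRT statistic for (2) is

$$
R_n=2\Big\{\sup_{\Theta_k}\ell_n-\sup_{\Theta_{k_0}}\ell_n\Big\}.
$$

**Theorem 3.** *Assume (A1)–(A3). As $n\to\infty$, we have*

*(a) $R_n\to\sup_{\mathcal T}Q-\sup_{\mathcal R}Q$ in distribution;*

*(b) when $k=k_0+1$, this limit equals*
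$$
\max_{1\le j\le k_0}\ \sup_{f\in\mathcal C_1\cup\,\mathcal C_2}Q(\bar s_j[f]),
$$
*where $\bar s_j[f]$ is $s_j[f]$ minus its projection on $\mathcal R$, and*
$$
\begin{aligned}
\mathcal C_1&=\big\{(\beta^\top x+(b+a^\top x)t+ut^2)^2:\ \beta,a\in\mathbb R^d,\ b,u\in\mathbb R\big\},\\
\mathcal C_2&=\big\{(\beta^\top x)^2+(\alpha^\top x)t^2+\eta_3t^3-\eta_4t^4:\ \beta,\alpha\in\mathbb R^d,\ \eta_3\in\mathbb R,\ \eta_4\ge0\big\}.
\end{aligned}
$$

The limit in (b) does not depend on $\varepsilon$ or $K$. The first cone describes two experts that are within $O(n^{-1/4})$ of each other in every coordinate. The second describes two experts whose intercepts are further apart, by up to $O(n^{-1/8})$.

## 3 Technical Details

### 3.1 Reparameterization and preparation lemmas

Throughout, $C$ denotes a constant that depends only on the true distribution and the parameter space. Let $|c|$ be the largest absolute coefficient of the truncated polynomials $\bar F_j$. Put

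$$
\zeta=\max_i\{\|\Delta\beta_i\|_\infty,\|\Delta a_i\|_\infty\},\qquad
\rho_j=\max_{i\in A_j}\{|\Delta b_i|,|\Delta v_i|^{1/2}\},\qquad \rho=\max_j\rho_j .
$$

The $p_i$ are bounded above and away from zero. The normalization in (4) also gives

$$
F_r(x,0)=0. \tag{5}
$$

**Lemma 1.** *On $\Theta^0$, all cells are nonempty and $\zeta=\rho=|c|=0$. The distance from $\hat\theta$ to $\Theta^0$ tends to zero in probability.*

*Proof.* Let $\theta\in\Theta^0$. For almost every $x$, distinct triples $(a,b,v)$ give distinct normal densities, and distinct normal densities are linearly independent. All gate probabilities are positive, so the fitted triples and the true triples form the same set. Moreover, the ratio

$$
\sum_{i\in A_j}w_ie^{\beta_i^\top x}\Big/\big(w_j^*e^{\beta_j^{*\top}x}\big)
$$

does not depend on $j$. Comparing it with its value for $j=r$ gives $\sum_{i\in A_j}p_ie^{\Delta\beta_i^\top x}=1$. By (A1) and analyticity, this holds for all $x$. Two differentiations at zero give $\Delta\beta_i=0$, and then $\sum_{A_j}p_i=1$.

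The space $\Theta_k$ is compact, and $\log g_\theta$ is continuous in $\theta$ and bounded in absolute value by $C(1+y^2)$. Consistency therefore follows from the uniform law of large numbers. ∎

We work on the neighborhood $\mathcal N$ of $\Theta^0$ where all cells are nonempty and $\zeta,\rho,|c|\le\delta_0$, for a small fixed $\delta_0$.

The next lemma is the upper bound on the order of the Ho–Nguyen system, established by Zhang and Zhang (2026). We include a short proof. It uses the fact that a linear combination of $N$ normal densities changes sign at most $2(N-1)$ times. Kalai, Moitra and Valiant (2010) prove this for distinct variances, and the general case follows by perturbation.

**Lemma 2.** *Let $p_1,\dots,p_M>0$. If the coefficients of $t,\dots,t^{2M}$ in $\sum_ip_ie^{b_it+u_it^2/2}$ vanish, then $b_i=u_i=0$ for all $i$.*

*Proof.* Rescale so that $\sum_i p_i=1$, and take $v>\max_i|u_i|$. The function

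$$
f=\sum_ip_i\phi(\cdot;b_i,v+u_i)-\phi(\cdot;0,v)
$$

has vanishing moments of orders $0,\dots,2M$, and it has at most $2M$ sign changes. Choose a nonzero polynomial $P$ of degree at most $2M$ with $Pf\ge0$. Since $\int Pf=0$, we have $f=0$. Linear independence of normal densities gives the conclusion. ∎

**Lemma 3.** *On $\mathcal N$, we have $\zeta^2+\sum_j\rho_j^{2m_j}\le C|c|$. In a singleton cell, all four deviations are at most $C|c|$.*

*Proof.* The coefficient of $x_u^2$ in $F_j$ is $\frac12\sum_{A_j}p_i\Delta\beta_{iu}^2$. Hence $\|\Delta\beta_i\|^2\le C|c|$.

The coefficient of $x_u^2t^2$ is

$$
\sum_{i\in A_j}p_i\Big\{\tfrac12\Delta a_{iu}^2+\Delta a_{iu}\Delta\beta_{iu}\Delta b_i+\tfrac14\Delta\beta_{iu}^2(\Delta b_i^2+\Delta v_i)\Big\}
\ \ge\ \sum_{i\in A_j}p_i\Big\{\tfrac14\Delta a_{iu}^2-\tfrac54\Delta\beta_{iu}^2\Big\},
$$

where we used $\rho\le1$. Hence $\|\Delta a_i\|^2\le C|c|$.

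Next suppose that $\rho_j>0$. The coefficient $c_{j0l}$ is $\rho_j^l$ times its value at the rescaled points $(\Delta b_i/\rho_j,\Delta v_i/\rho_j^2)$. These points and the weights $p_i$ range over a compact set on which the points do not all vanish. By Lemma 2, the largest absolute rescaled coefficient with $1\le l\le2m_j$ is bounded away from zero. Thus $\rho_j^{2m_j}\le C|c|$.

In a singleton cell, the coefficients of $x$, $t$, $xt$ and $t^2$ are $p_i$ times

$$
\Delta\beta_i,\qquad \Delta b_i,\qquad \Delta a_i+\Delta b_i\Delta\beta_i,\qquad (\Delta v_i+\Delta b_i^2)/2 .
$$

This proves the last assertion. ∎

We now expand the likelihood ratio. Let $T_{jql}=\pi_jx^q\,\partial_\mu^l\phi_j/g_*$. If $|u|<v$, Fourier inversion justifies the termwise expansion

$$
\phi(y;\mu+\delta,v+u)=e^{\delta\partial_\mu+u\partial_\mu^2/2}\phi(y;\mu,v).
$$

Applying it to the numerator of (1) gives

$$
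\frac{g_\theta}{g_*}=\frac{1+U}{1+V},\qquad U=\sum_{j,q,l}c_{jql}T_{jql},\qquad V=E(U\mid X)=\sum_j\pi_jF_j(X,0). \tag{6}
$$

To control this series, define positive numbers $M_{ql}$ by

$$
\sum_{q,l}M_{ql}x^qt^l=\exp(\lambda\sigma+\lambda^2\sigma^2),\qquad \sigma=t+x_1+\dots+x_d .
$$

**Lemma 4.** *For a sufficiently small fixed $\lambda\in(0,1)$, and then a sufficiently small $\delta_0$, we have*

*(a) $\sum_{j,q,l}M_{ql}\|T_{jql}\|_{L^3}<\infty$;*

*(b) on $\mathcal N$, $|c_{jql}|\le C|c|^{1+1/(2m)}M_{ql}$ whenever $|q|\ge3$ or $l>2m$;*

*(c) on $\mathcal N$, $C^{-1}|c|\le\|h_\theta\|\le C|c|$.*

*Proof.* (a) Let $Z$ be standard normal. The Hermite polynomials satisfy $He_l(z)=E(z+\mathrm iZ)^l$, so $\|He_l(Z)\|_{L^3}\le(2\sqrt{3l})^l$. Take $B$ with $\|X\|_\infty\le B$. Since $\pi_j\phi_j/g_*\le1$, we obtain

$$
\|T_{jql}\|_{L^3}\le B^{|q|}(C_0\sqrt l)^l,\qquad C_0^2=12/\min_jv_j^*.
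$$

Evaluating the generating function at $x_u=B$ and $t=\sqrt l/\lambda$ shows that, for $l\ge1$,

$$
\sum_qM_{ql}B^{|q|}\le Ce^{C\sqrt l}\,(e\lambda/\sqrt l)^l .
$$

The series therefore converges if $eC_0\lambda<1$.

(b) Take $\delta_0\le\lambda^2$, and compare the expansion of $e^{D_i}$ term by term with that of the generating function. Each factor taken from $\Delta\beta_i$ or $\Delta a_i$ gains $\zeta/\lambda^2$. Each factor $\Delta b_i$ gains $\rho/\lambda^2$, and each factor $\Delta v_i$ gains $(\rho/\lambda^2)^2$. A term with $|q|\ge3$ thus gains $(\zeta/\lambda^2)^3$, and a term with $l>2m$ gains $\{\max(\zeta,\rho)/\lambda^2\}^{2m+1}$. Hence

$$
|c_{jql}|\le C(\zeta^3+\rho^{2m+1})M_{ql},
$$

and Lemma 3 gives (b).

(c) There are finitely many choices of $r$. It suffices to show that $(f_j)\mapsto\sum_js_j[f_j]$ is injective on tuples of polynomials satisfying $f_r(x,0)=0$. Suppose that the sum vanishes, and put $\nu(x)=\sum_j\pi_jf_j(x,0)$. Then

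$$
\sum_j\pi_j\{f_j(x,\partial_\mu)-\nu(x)\}\phi_j=0 .
$$

For almost every $x$ the $\phi_j$ are distinct, so the functions $y^l\phi_j$ are linearly independent. Thus $f_j(x,t)=\nu(x)$ for every $j$. Taking $j=r$ and $t=0$ gives $\nu=0$, and (A1) then gives $f_j=0$. In view of (5), this proves (c). ∎

The last lemma uses the sandwich technique of Chen and Chen (2001). Let $\ell_n^*$ be the log-likelihood at $g_*$. Define $W_n\in\mathcal H$ by $\langle W_n,h\rangle=n^{-1/2}\sum h$, where the sum is over the observations, and put $Q_n(h)=2\langle W_n,h\rangle-\|h\|^2$.

**Lemma 5.** *Uniformly on $\mathcal N$,*

$$
2\{\ell_n(\theta)-\ell_n^*\}\le Q_n(\sqrt n\,h_\theta)+(\sqrt n|c|+n|c|^2)\{|c|^{1/(2m)}O_p(1)+o_p(1)\}. \tag{7}
$$

*For each fixed $\Lambda$, uniformly on $\mathcal N\cap\{|c|\le \Lambda n^{-1/2}\}$,*

$$
2\{\ell_n(\theta)-\ell_n^*\}=Q_n(\sqrt n\,h_\theta)+o_p(1). \tag{8}
$$

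*Proof.* Put $\mathcal E=\sum M_{ql}|T_{jql}|$, which belongs to $L^3$. Lemma 4 gives $|U|\le C|c|\mathcal E$. It also gives $|V|\le C|c|\le1/2$, because $X$ is bounded and $\delta_0$ is small. Using $\log(1+u)\le u-u^2/2+u^3/3$ in (6), we find

$$
2\{\ell_n(\theta)-\ell_n^*\}\le2\sum(U-V)-\sum(U^2-V^2)+n|c|^3O_p(1). \tag{9}
$$

The linear term has the expansion $U-V=\sum c_{jql}s_j[x^qt^l]$. By Lemma 4(a), the random variable

$$
\sum_{j,q,l}M_{ql}\Big|n^{-1/2}\sum s_j[x^qt^l]\Big|
$$

has bounded expectation. Lemma 4(b) therefore yields, uniformly,

$$
\sum(U-V)=\sqrt n\langle W_n,h_\theta\rangle+\sqrt n\,|c|^{1+1/(2m)}O_p(1).
$$

For the quadratic term, let $\bar U$ and $\bar V$ be the truncated versions of $U$ and $V$. Then $\bar V=E(\bar U\mid X)$ and $\bar U-\bar V=h_\theta$, so $E(\bar U^2-\bar V^2)=\|h_\theta\|^2$. Apply the law of large numbers to this finite-dimensional quadratic form, and bound the tails using Lemma 4(b) and $\mathcal E$. This gives

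$$
n^{-1}\sum(U^2-V^2)=\|h_\theta\|^2+|c|^2\{|c|^{1/(2m)}O_p(1)+o_p(1)\},
$$

and (7) follows.

The sample maximum of $\mathcal E$ is $o_p(n^{1/2})$. When $|c|\le\Lambda n^{-1/2}$, the sample maximum of $|U|$ is thus uniformly $o_p(1)$. Taylor's theorem then turns (9) into an equality, with a remainder of the same order. This proves (8). ∎

These lemmas also hold for the null model $\Theta_{k_0}$, in which every cell is a singleton.

### 3.2 Proof of Theorem 1

By Lemma 1, $\hat\theta\in\mathcal N$ with probability tending to one, and $|c(\hat\theta)|=o_p(1)$. Since $\Theta^0$ is nonempty, $\ell_n(\hat\theta)\ge\ell_n^*$. Combining (7), Lemma 4(c) and $\|W_n\|=O_p(1)$ gives

$$
0\le\sqrt n\,|c(\hat\theta)|\,O_p(1)-n|c(\hat\theta)|^2\{C^{-1}+o_p(1)\}.
$$

Hence

$$
|c(\hat\theta)|=O_p(n^{-1/2}). \tag{10}
$$

Lemma 3 now gives (a) and the assertion about singleton cells. Finally,

$$
\sum_{i\in A_j}w_i=w_j^*(1+c_{j00})\,w_{i_0}/w_r^*.
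$$

Summing over $j$ shows that $w_{i_0}/w_r^*=1+O(|c|)$, which completes (b). ∎

### 3.3 Proof of Theorem 2

Suppose that (6) holds with $|c_{jql}|\le\eta M_{ql}$ for all indices, where $\eta$ is small. By Lemma 4(a),

$$
\chi^2(g_\theta,g_*)=E\{(U-V)^2/(1+V)^2\}\le C\eta^2. \tag{11}
$$

If this divergence is at most $1/(4n)$, the total variation distance between the two $n$-sample laws is at most $\frac12(e^{1/4}-1)^{1/2}<\frac12$. By Le Cam's two-point argument, every estimator then has error at least $L(\theta,\theta^*)/2$ with probability at least $1/4$ under one of the two laws. It remains to construct $\theta$. Let $e_1$ be the first coordinate vector and let $\tau>0$ be small.

(a) Split the first expert into $m$ experts with weights $w_1^*\omega_i$, and leave the others unchanged. Consider three perturbations of the split experts.

1. Take $\Delta\beta_i=\tau z_ie_1$. Then $|c|=O(\tau^2)$ and $L_\beta\asymp\tau$.
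2. Take $\Delta a_i=\tau z_ie_1$. Then $|c|=O(\tau^2)$ and $L_a\asymp\tau$.
3. Take $\Delta b_i=\tau z_i$ and $\Delta v_i=-\tau^2$. By (3), $|c|=O(\tau^{2m})$, while $L_b\asymp\tau$ and $L_v\asymp\tau^2$.

All three belong to $\mathcal N$ for small $\tau$. By Lemma 4(b), inequality (11) applies with $\eta=C|c|$. Choosing $\tau$ so that the bound on $\eta$ is a small multiple of $n^{-1/2}$ proves (a).

(b) Split every expert into $M$ experts, with weights $w_j^*\omega_i$ and gate slopes $\beta_j^*+\tau z_ie_1$. For the copies of the first expert, also take

$$
\Delta b_i=\tau z_i,\qquad \Delta a_i=-\tau^2e_1,\qquad \Delta v_i=-\tau^2.
$$

Multiply the numerator and denominator of (1) by $e^{-\tau^2x_1^2/2}$, and write $\psi(u)$ for the left side of (3). Then (6) holds with

$$
F_1=\psi\{\tau(x_1+t)\},\qquad F_j=\psi(\tau x_1)\quad(j\ge2).
$$

The Taylor coefficients of $\psi$ vanish below order $2M$. They are dominated by those of $\exp(u\max_i|z_i|+u^2/2)$. Hence (11) applies with $\eta=C\tau^{2M}$. Since $L_a\asymp\tau^2$, the choice $\tau\asymp n^{-1/(4M)}$, with a small constant, proves (b). ∎

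### 3.4 Proof of Theorem 3

Let $\mathcal M=\{h_\theta:\theta\in\mathcal N\}$. Equations (8) and (10) give

$$
2\{\ell_n(\hat\theta)-\ell_n^*\}\le\sup_{\sqrt n\mathcal M}Q_n+o_p(1).
$$

Conversely, $0\in\mathcal M$, so near-maximizers of $Q_n$ over $\sqrt n\mathcal M$ have norm $O_p(1)$. Lemma 4(c) and (8) give the reverse inequality. Therefore

$$
2\{\ell_n(\hat\theta)-\ell_n^*\}=\|W_n\|^2-\operatorname{dist}(W_n,\sqrt n\mathcal M)^2+o_p(1). \tag{12}
$$

For each assignment of experts to cells, the retained coefficients are rational functions of $\theta$. Thus $\mathcal M$ is semialgebraic. By Lemmas 3 and 4(c), its tangent cone at zero is $\mathcal T$.

Semialgebraic sets are Chernoff regular: each vector of the tangent cone is the initial velocity of a curve in the set (Drton, 2009). It follows that $\operatorname{dist}(\cdot,\sqrt n\mathcal M)\to\operatorname{dist}(\cdot,\mathcal T)$ pointwise. The convergence is locally uniform because these functions are 1-Lipschitz.

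The same argument applies to $\Theta_{k_0}$, whose tangent cone is $\mathcal R$. Since $W_n\to W$ in distribution, subtracting the two versions of (12) proves (a).

For (b), let $k=k_0+1$. Exactly one cell, say $A_j$, contains two experts. We work in the finite-dimensional algebra of polynomials modulo the monomials with $|q|\ge3$ or $l\ge5$. In this algebra,

$$
\log(1+\bar F_{j'})=\bar F_{j'}+O(|c|^2)
$$

for every $j'$, so we may compute the tangent cone from the logarithms. For a singleton cell the logarithm is $\log p_i+D_i$. It ranges over a neighborhood of zero in $\mathcal P_0$, subject to (5) in the reference cell.

In the double cell, label the experts 1 and 2. Put $p=p_1/(p_1+p_2)$ and

$$
\bar D=pD_1+(1-p)D_2,\qquad D=\sqrt{p(1-p)}\,(D_1-D_2)=\beta^\top x+(b+a^\top x)t+\tfrac12vt^2 .
$$

A standardized two-point variable with skewness $\kappa$ has fourth cumulant $\kappa^2-2$. Here $\kappa$ is bounded, and the cumulant expansion reads

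$$
\log(1+\bar F_j)=\log(p_1+p_2)+\bar D+\tfrac12D^2+\tfrac\kappa6D^3+\tfrac{\kappa^2-2}{24}D^4+\cdots. \tag{13}
$$

Consider a sequence along which the left side, divided by $\delta\to0$, converges, with $|c|=O(\delta)$. By Lemma 3,

$$
\beta,\ a,\ v=O(\delta^{1/2}),\qquad b=O(\delta^{1/4}).
$$

Put $u=v+\kappa b^2$. Discarding terms of order $o(\delta)$ and completing the square, we find that (13) equals, modulo $\mathcal P_0$,

$$
\tfrac12\big\{\beta^\top x+(b+a^\top x)t+\tfrac12ut^2\big\}^2-\tfrac\kappa3b^3t^3-\tfrac{\kappa^2+1}{12}b^4t^4+o(\delta). \tag{14}
$$

We pass to subsequences and separate two cases by the size of $b$. Similar separations are used by Kasahara and Shimotsu (2015) and by Chen, Li, Qin and Yu (2019).

*Case 1: $b=O(\delta^{1/2})$.* The cubic and quartic terms in $b$ are $o(\delta)$, so the limit belongs to $\mathcal P_0+\mathcal C_1$.

*Case 2: $|b|/\delta^{1/2}\to\infty$.* The coefficients of $xt^2$ and $t^3$ in (14) must be $O(\delta)$:

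$$
ba+\tfrac12u\beta=O(\delta),\qquad \tfrac12bu-\tfrac\kappa3b^3=O(\delta).
$$

Hence $a=o(\delta^{1/2})$ and $u=\frac{2\kappa}3b^2+o(\delta^{1/2})$. The coefficients of $x^2t$, $x^2t^2$ and $xt^3$ are then $o(\delta)$. The coefficient of $t^4$ is

$$
\frac{u^2}8-\frac{\kappa^2+1}{12}b^4+o(\delta)=-\frac{\kappa^2+3}{36}b^4+o(\delta).
$$

The limit therefore belongs to $\mathcal P_0+\mathcal C_2$.

We next show that all these limits are attained. Take $p=1/2$, so that $\kappa=0$; this is allowed by (A3). The $\mathcal P_0$ component of (13) can be set to any small value through $p_1+p_2$ and $\bar D$. Each element of $\mathcal C_1$ is obtained by taking $D$ proportional to $\delta^{1/2}$. An element of $\mathcal C_2$ with parameters $(\beta_0,\alpha,\eta_3,\eta_4)$ and $\eta_4>0$ is obtained from

$$
b=(12\eta_4\delta)^{1/4},\qquad a=\delta\alpha/b,\qquad v=2\delta\eta_3/b,\qquad \beta=(2\delta)^{1/2}\beta_0 .
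$$

The case $\eta_4=0$ follows because tangent cones are closed.

Since $\sum_js_j[f]=0$ when $f$ depends only on $x$, the constraint (5) removes nothing from $\mathcal R$. We conclude that

$$
\mathcal T=\bigcup_{j=1}^{k_0}\big(\mathcal R+s_j[\mathcal C_1\cup\mathcal C_2]\big).
$$

By orthogonality, the supremum of $Q$ over $\mathcal R+s_j[f]$ is $\sup_{\mathcal R}Q+Q(\bar s_j[f])$. Part (b) now follows from part (a). ∎

## References

Chen, H. and Chen, J. (2001). The likelihood ratio test for homogeneity in finite mixture models. *Canadian Journal of Statistics* 29, 201–215.

Chen, J. (1995). Optimal rate of convergence for finite mixture models. *Annals of Statistics* 23, 221–233.

Chen, J., Li, P., Qin, J. and Yu, T. (2019). Test for homogeneity with unordered paired observations. arXiv preprint.

Drton, M. (2009). Likelihood ratio tests and singularities. *Annals of Statistics* 37, 979–1012.

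Ho, N. and Nguyen, X. (2016). Convergence rates of parameter estimation for some weakly identifiable finite mixtures. *Annals of Statistics* 44, 2726–2755.

Jacobs, R. A., Jordan, M. I., Nowlan, S. J. and Hinton, G. E. (1991). Adaptive mixtures of local experts. *Neural Computation* 3, 79–87.

Kalai, A. T., Moitra, A. and Valiant, G. (2010). Efficiently learning mixtures of two Gaussians. *Proceedings of the 42nd ACM Symposium on Theory of Computing*, 553–562.

Kasahara, H. and Shimotsu, K. (2015). Testing the number of components in normal mixture regression models. *Journal of the American Statistical Association* 110, 1632–1645.

Nguyen, H., Nguyen, T. and Ho, N. (2023). Demystifying softmax gating function in Gaussian mixture of experts. *Advances in Neural Information Processing Systems* 36. arXiv:2305.03288.

Shen, J. and He, X. (2015). Inference for subgroup analysis with a structured logistic-normal mixture model. *Journal of the American Statistical Association* 110, 303–312.

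Zhang, Y. and Zhang, Q. (2026). Solving the Ho–Nguyen conjecture for Gaussian mixtures: applications to mixtures of experts. arXiv:2610.27265.
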